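# The conduction threshold of disordered tunnel-junction arrays at finite temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the temperature dependence of the conduction threshold in arrays of Coulomb-blockaded islands with random offset charges. The derivation starts from the many-electron master equation with on-site charging and uses no coarse-graining or mean-field step. The threshold is the bias at which the current per row reaches a small value $j$. In the activated limit it equals the largest potential drop that a metastable charge configuration can hold. We bound this drop on both sides by optimal-path problems with independent costs. The bounds show that the threshold outlasts the bond percolation estimate of Elteto, Antonyan, Nguyen and Jaeger. Our main result is the exact leading correction at low temperature,

$$V_t(T)\simeq V_t(0)-\ell N\,(k_BT/e)\ln(j_0/j).$$

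Here $N$ is the array length, $j_0=e/RC_0$, and $\ell N$ is the number of islands on the longest asymptotically optimal zero-temperature path. The law holds on the triangular lattice and on the cubic lattice in every dimension.

## I. Introduction

An array of small metal islands joined by tunnel junctions does not conduct at zero temperature until the bias exceeds a threshold. Trapped charges shift the energy of each island at random, and electrons must pile up behind the resulting barriers before any of them can cross. Middleton and Wingreen (MW) [1] showed that the threshold is proportional to the array length and is set by the path with the fewest upward steps. They also noted a resemblance to Eden growth. Later work developed the link to directed polymers [2] and analyzed chains in detail [2–4].

Experiments find that the threshold falls roughly linearly with temperature [5–7]. Bezryadin, Westervelt and Tinkham [5] explained this qualitatively by allowing each junction of a chain a thermal voltage $k_BT/e$. The standard quantitative account is that of Elteto, Antonyan, Nguyen and Jaeger (EANJ) [8], who obtained

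$$V_t(T)=V_t(0)\left[1-4.8\,k_BT\,P(0)/p_c\right].\tag{1}$$

Here $p_c$ is the bond percolation threshold, and $1/P(0)=e^2/C_0$ for uncoupled islands of capacitance $C_0$.

Equation (1) rests on three approximations. Steps smaller than $2.4k_BT$ are erased one by one. The threshold is taken to vanish when the erased steps percolate. A straight line is then drawn from that point to $T=0$. Simulations also show a roughly linear decrease [9,10], and the picture has been used to interpret later experiments [11]. We know of no derivation of the finite-temperature threshold from the tunneling dynamics.

This paper gives one for uncoupled islands, the setting in which Eq. (1) was first obtained. It advances on the earlier work in three ways. It gives an exact variational formula for the threshold that includes all multi-electron sequences of hops. It determines the low-temperature slope exactly. It also gives bounds at all activation energies, which exclude the vanishing point of Eq. (1).

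Several tools are borrowed. Ordered couplings, and the use of convex functions of their difference, come from interacting particle systems [12,13], as does the control of a steady state by its entropy production [14]. Our notion of stability is the usual one in metastability theory [15]. The blocking condition of Section IV is the nonlinear Miller–Abrahams exponent of hopping theory [16], used here as a trial state. The relation between path length and a uniform shift of costs goes back to Hammersley and Welsh [17]. Krishnan, Rassoul-Agha and Seppäläinen [18] extended it to nearly optimal paths.

Section II defines the model and states the results. Section III studies metastable configurations, and Section IV relates them to the current. Section V derives the bounds and the slope, and Section VI sharpens them for chains. Section VII compares the results with Eq. (1).

## II. The model and its threshold

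The islands occupy $\mathbb Z^d$, $d\ge1$, or the triangular lattice, with coordination number $z$. The array has $N$ layers of $N^{d-1}$ islands. It is a cube or, on the triangular lattice, a rectangle of close-packed rows. Each island of the first layer has a junction to a source at chemical potential $V$, and each island of the last layer has one to a drain at $0$. All junctions have resistance $R$. We measure energy and $T=1/\beta$ in units of $e^2/C_0$, voltage in $e/C_0$, and current in $j_0=e/RC_0$. Throughout, $T\le1$ and $u_+=\max(u,0)$.

The energies at which successive electrons can be added to island $x$ form a ladder of *levels* $q_x+\mathbb Z$. The offsets $q_x$ are independent and uniform on $[0,1)$. "With high probability" (whp) refers to the disorder, as $N\to\infty$.

A configuration $h$ lists the highest filled level $h_x$ of each island. Its energy is $E(h)=\frac12\sum_x(h_x+\frac12)^2$. A hop $x\to y$ costs $\Delta=h_y+1-h_x$. Injection from an electrode at potential $m$ costs $h_x+1-m$, and extraction costs $m-h_x$. Each event has the orthodox rate $\Gamma(\Delta)=\Delta/(e^{\beta\Delta}-1)$. This decreases with $\Delta$ and satisfies

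$$\Gamma(\Delta)=e^{-\beta\Delta}\Gamma(-\Delta),\qquad Te^{-\beta\Delta_+}\le\Gamma(\Delta)\le(T+|\Delta|)e^{-\beta\Delta_+}.\tag{2}$$

For chemical potentials $m_x$, define the local equilibrium

$$\nu_m(h)\propto\prod_xe^{-\beta G_x(h_x)},\qquad G_x(a)=\tfrac12(a+\tfrac12-m_x)^2-\text{const},\tag{3}$$

where the constant makes the minimum of $G_x$ over the levels of $x$ zero.

*Ordering.* Copies of the dynamics can be run on common Poisson clocks, so that a hop made in one copy is also made in every copy where its rate is at least as large [12]. The rate of $x\to y$ increases with $h_x$ and decreases with $h_y$, so this coupling preserves the order $h\le h'$. The driven process is thus enclosed between the equilibrium processes at $0$ and at $V$. It has a unique steady state $\pi$, stochastically between $\nu_0$ and $\nu_V$, whose Gaussian tails justify the sums below. Ordering also shows that the steady current $I(V)$ into the drain is nondecreasing.

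*Threshold.* At $T>0$ some current always flows, so a threshold requires a detection level $j$. We set

$$V_t=\inf\{V\ge0:\ I(V)\ge jN^{d-1}\},\qquad W=T\ln(1/j).\tag{4}$$

At fixed $j$, the variable $W$ is proportional to temperature. We study the activated limit of small $j$, in which $T\to0$ at fixed $W\in(0,1)$.

*Variational formula.* Let $\Lambda$ be a finite connected set of islands, without electrodes. A *descent* from $h$ is a sequence of hops in $\Lambda$ along which the energy never exceeds $E(h)+W$, and which ends below $E(h)$. It may involve any number of electrons. Call $h$ *stable* if it has no descent, and put

$$D_\Lambda(x,y)=\max\{h_x-h_y:\ h\text{ stable in }\Lambda\}.$$

Adding the same integer to every $h_x$ preserves stability. Configurations filled to a common Fermi level are stable, and neighbors in a stable configuration differ by at most $1$. Hence $D_\Lambda$ lies between zero and the graph distance. It obeys the triangle inequality and decreases to a limit $D$ as $\Lambda$ grows.

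Let $v_K$ be the lattice vector normal to the layers that spans $K$ of them, with $K$ even. Kingman's subadditive ergodic theorem [19] gives a nonrandom limit, almost surely and in mean:

$$\alpha(W)=\lim_{K\to\infty}D(0,v_K)/K.\tag{5}$$

Limits exist in the other lattice directions too, and they form a convex homogeneous function. At fixed layer separation, mirror symmetry makes this function smallest along the normal. Since $D$ is bounded by the distance, a minimum over end points reduces to finitely many pairs, with error $O(\epsilon N)$ for any $\epsilon>0$. Therefore

$$\frac1N\min_{x\in\text{first layer},\ y\in\text{last layer}}D(x,y)\to\alpha(W)\quad\text{in probability}.\tag{6}$$

At $W=0$, stability means that no single hop lowers the energy, so $\alpha_0=\alpha(0)$ is the MW constant. The function $\alpha$ is nonincreasing and has at most countably many jumps. Our first result is that, at every other $W$,

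$$V_t/N\to\alpha(W)\qquad(T\to0,\text{ then }N\to\infty).\tag{7}$$

Precisely, the upper and lower limits as $T\to0$ both converge in probability to $\alpha(W)$.

*Explicit results.* Give the lattice sites independent costs $U_x$, uniform on $[0,1]$. Let $\tau_w(x,y)$ be the least sum of $(U_u-w)_+$ along a path from $x$ to $y$, omitting $x$. This is first-passage percolation [17,19]. Define $\mu(w)=\lim\tau_w(0,v_K)/K$. Equation (6) holds for $\tau_w$ and $\mu(w)$ by the same argument.

A *crossing* $\gamma$ is a self-avoiding lattice path from an island of the first layer to one of the last. It has $|\gamma|\ge N$ sites and cost $S(\gamma)=\sum_{x\in\gamma}U_x$. The length per layer of the longest nearly optimal crossing is

$$\ell=\inf\big\{\lambda:\ \text{for some }\epsilon>0,\text{ whp no crossing has }S\le(\mu(0)+\epsilon)N\text{ and }|\gamma|\ge\lambda N\big\}.\tag{8}$$

The remaining results hold for any order of limits. Let $\alpha_-(W)\le\alpha_+(W)$ be the best constants such that, for each $\epsilon>0$, the probability of $\alpha_--\epsilon\le V_t/N\le\alpha_++\epsilon$ tends to one when $T\to0$ and $N\to\infty$ in any manner. Let $\alpha_*$ stand for any of $\alpha$, $\alpha_-$ and $\alpha_+$. We show that $\alpha_0=\mu(0)$, that $1\le\ell<\infty$, and that

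$$\boxed{\ \alpha_*(W)=\alpha_0-\ell\,W+o(W)\qquad(W\to0).\ }\tag{9}$$

This is the main result. For all $0<W<1$ and all $w>W$ we also have

$$\mu(2w)\le\alpha_*(W)\le\mu(W)\le(1-W)^2\alpha_0.\tag{10}$$

With $p_s$ the *site* percolation threshold, it follows that

$$\alpha_*(W)>0\ \text{ for }W<p_s/2,\qquad\alpha_*(W)=0\ \text{ for }W>p_s.\tag{11}$$

For a chain,

$$\max\left\{\tfrac12-W,\ \tfrac2{27}\left(\tfrac23-W\right)_+^3\right\}\le\alpha_*(W)\le\tfrac12-W+\tfrac32W^3.\tag{12}$$

## III. Metastable charge configurations

In this section the array has no electrodes. Almost surely, distinct configurations with the same total charge have distinct energies, and we assume this. If a descent has successive energies $E_0,\dots,E_k$, Eq. (2) gives

$$\kappa_i\equiv e^{-\beta(E_i-E_0)}\,\Gamma(E_{i+1}-E_i)\ge Te^{-\beta W}.\tag{13}$$

The *valley* of a stable $h$ is the finite set of configurations reachable from it without exceeding $E(h)+W$. Its unique energy minimum is $h$.

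*Valleys are narrow.* We claim that every $h'$ in the valley has $|h'_x-h_x|\le1$ for all $x$.

Suppose not, and follow a sequence of hops in the valley from $h$ until the first violation. Describe each configuration by its extra electrons and holes relative to $h$. A hop creates a pair, moves one excitation, or annihilates a pair. Link excitations that are created together or annihilated together. This divides the excitations and their hops into classes. Each class is a chain or loop of alternating electrons and holes, so it has at most one surviving electron and one surviving hole. The two like excitations that finally share an island therefore belong to different classes.

The hops of one class can be performed alone, starting from $h$. Before the last hop, all excitations sit on different islands, so the total excess energy is the sum of the excess energies of the classes. No class ever has negative excess energy, since the first to do so would be a descent. After the last hop, the total exceeds this sum by at least $1$, the repulsion of two like charges. This contradicts $W<1$.

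*Maxima and minima are stable.* Let $h$ and $h'$ be stable, and let $u$ be their sitewise maximum. We show that $u$ is stable. The minimum is treated in the same way.

Choose $\eta>0$ so that every hop leaving either valley ends at least $W+2\eta$ above its bottom. Put $t=e^{\beta(W+\eta)}$ and let $\beta\to\infty$. The Gibbs measure on the valley of $h$ concentrates at $h$. It is stationary for the dynamics confined to the valley, and it attempts exits at mean rate $O(e^{-\beta(W+2\eta)})$. So the unconfined process started at $h$ is at $h$ at time $t$, with probability tending to one. The same holds for $h'$. By ordering, the process started at $u$ is then at least $u$. By charge conservation it equals $u$.

Let $f(v)$ be the probability of being at $u$ at time $t$, starting from $v$. We have shown that $f(u)\to1$. With the reversible weights $e^{-\beta[E(v)-E(u)]}$, the spectral theorem bounds the Dirichlet form of $f$ by $\sup_{\lambda\ge0}\lambda e^{-2\lambda t}\le1/t$. If $u=u^0,\dots,u^k$ were a descent, Eq. (13) would give

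$$|f(u^i)-f(u^{i+1})|^2\le\beta e^{\beta W}/t\to0.$$

Detailed balance gives $f(u^k)\le e^{-\beta[E(u)-E(u^k)]}\to0$. Then $f(u)\to0$, a contradiction.

*A configuration holding the full drop.* Define the *drop* of a function on the array as its minimum on the first layer minus its maximum on the last. For $x$ in the first layer and $y$ in the last, choose a stable $h^{xy}$ with $h^{xy}_x-h^{xy}_y\ge D(x,y)$ and $-1<h^{xy}_y\le0$. Then $\min_y\max_xh^{xy}$ is stable, and its drop is at least $\min_{x,y}D(x,y)-1$. By Eq. (6), whp there is a stable configuration with drop at least $(\alpha(W)-\epsilon)N$.

## IV. The current above and below threshold

Constants $C$ and $c$ below do not depend on $N$ or $T$.

*Above threshold.* For $F>\alpha(W)$ we show that there are $c,T_0>0$ such that whp

$$I(FN)\ge c\,T^2e^{-\beta W}N^{d-1}\qquad\text{for all }T<T_0.\tag{14}$$

Let $J$ and $J'$ be the steady probability fluxes of a transition and its reverse. Let $\sigma_{xy}$ be the sum of $(\sqrt J-\sqrt{J'})^2$ over all such pairs at the junction $xy$. Stationarity and Eq. (2) give the entropy balance $\sum(J-J')\ln(J/J')=\beta VI$. Since $(J-J')\ln(J/J')\ge4(\sqrt J-\sqrt{J'})^2$,

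$$\sum_{xy}\sigma_{xy}\le\beta VI/4.\tag{15}$$

Fix $\epsilon>0$ with $F>\alpha(W)+4\epsilon$. Choose $K$, and then a box $\Lambda$, so that the mean of $D_\Lambda(0,v_K)$ is at most $(\alpha(W)+\epsilon)K$.

Call a translate of $\Lambda$ *regular* if every configuration unstable in it has a descent with at most $k$ hops that gains at least $\delta$. For given offsets, some $k$ and $\delta>0$ will do. Indeed, if two neighbors differ by more than $2$, a single hop gains more than $1$, and up to integer shifts only finitely many other configurations exist. We can thus fix $k$ and $\delta$ so that a box is regular with probability above $1-\epsilon$.

For such a descent $h^0,\dots,h^n$, put $f_i^2=\pi(h^i)e^{\beta(E_i-E_0)}$. Step $i$ contributes $\kappa_i(f_i-f_{i+1})^2$ to the $\sigma$ of its junction, and

$$\pi(h^0)=f_0^2\le2e^{-\beta\delta}\pi(h^n)+2k\sum_i(f_i-f_{i+1})^2.$$

For a fixed list of hops, each map $h^0\mapsto h^i$ is one-to-one. Sum over $h^0$ and over the finitely many lists, and use Eq. (13). In a regular box this gives

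$$\pi(h\text{ unstable in }\Lambda)\le Ce^{-\beta\delta}+C\beta e^{\beta W}\sum_{xy\subset\Lambda}\sigma_{xy}.\tag{16}$$

Large local drops are controlled similarly. If $h_x-h_y>2$, the hop $x\to y$ has rate at least $h_x-h_y-2$, and its reverse has rate at most $\Gamma(1)$. From $J\le2J'+2(\sqrt J-\sqrt{J'})^2$,

$$\langle(h_x-h_y-2)_+\rangle\le2\Gamma(1)+2\sigma_{xy}.\tag{17}$$

This includes the electrode junctions if we put $h=V$ at the source and $h=-1$ at the drain.

Divide the array into $N^{d-1}$ lines from source to drain, which are zigzags on the triangular lattice. Cut them into segments of $K$ junctions. For a segment from $x$ to $y$, with its translated box $\Lambda$,

$$h_x-h_y\le D_\Lambda(x,y)+2K\,\mathbf 1\{h\text{ unstable in }\Lambda\}+\sum_{uv\in\text{segment}}(h_u-h_v-2)_+.$$

For irregular boxes, boxes not contained in the array, and leftover pieces, replace the first two terms by $2K$. Now average over $\pi$ and over the lines. The box variables are bounded and have finite range of dependence, so the law of large numbers applies. With Eqs. (15)–(17), whp and for all small $T$,

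$$V\le(\alpha(W)+4\epsilon)N+C\beta^2e^{\beta W}\,VI/N^{d-1}.$$

Setting $V=FN$ proves Eq. (14). Applying Eq. (14) with a smaller barrier absorbs the prefactor $cT^2$, so

$$\alpha_+(W)\le\alpha(W')\qquad\text{for every }W'<W.\tag{18}$$

*A comparison inequality.* To bound the current from above, consider a stationary process $\tilde h$ on the array without electrodes. It follows the orthodox rates, except that certain transitions are suppressed.

Let $L=\lceil\epsilon N\rceil$ and $V\le N$. Suppose that each $\tilde h_x$ lies within $L/4$ of a fixed value $m_x$, except with probability at most $e^{-\beta L}$. Suppose also that $m$ has drop at least $V+3L+1$. We claim that for large $N$ and all $T\le1$,

$$I(V)\le\frac CL\sum_{x\to y}\left\langle\mathbf 1\{x\to y\text{ suppressed}\}\,(1+|\Delta|)^2e^{-\beta\Delta_+}\right\rangle+e^{-\beta},\tag{19}$$

where $\Delta$ and the average refer to $\tilde h$.

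Shift $\tilde h$ and $m$ by an integer so that $m\ge V+L$ on the first layer and $m\le-2L$ on the last. Run $\tilde h$ and the true steady process $h$ on common clocks. Put $Z=h-\tilde h$ and $\Phi=\sum_x\varphi(Z_x)$, where

$$\varphi(n+1)-\varphi(n)=g(n)\equiv\min(1,n_+/L).$$

Four kinds of event can occur.

1. A hop made by both processes leaves $\Phi$ unchanged.

2. An unsuppressed hop $x\to y$ made by $h$ alone requires $Z_x>Z_y$. It changes $\Phi$ by $g(Z_y)-g(Z_x-1)\le0$. A hop made by $\tilde h$ alone is the same with $x$ and $y$ exchanged.

3. If the hop is suppressed in $\tilde h$, put $n=Z_y-Z_x+1$. Then $h$ makes it at rate $\Gamma(\Delta+n-1)$, and $\Phi$ rises by at most $n_+/L$. For $n\ge1$, Eq. (2) gives
$$n\Gamma(\Delta+n-1)\le n(n+|\Delta|)\,e^{-(n-1-|\Delta|)_+}e^{-\beta\Delta_+}\le C(1+|\Delta|)^2e^{-\beta\Delta_+}.$$

4. Exchange with the source cannot raise $\Phi$ unless $Z_x>0$. Injection from the drain raises $\Phi$ by at most $1$. Extraction into the drain never raises it, and lowers it by $1$ unless $Z_x\le L$.

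Because $\pi$ lies between $\nu_0$ and $\nu_V$, each exception in case 4 has probability at most $2e^{-\beta L}$ for large $N$. The electrode rates have second moments $O(N^2)$. By the Cauchy–Schwarz inequality, case 4 contributes at most $-I+CN^de^{-\beta L/2}\le-I+e^{-\beta}$ to $d\langle\Phi\rangle/dt$. Each process is stationary, so $\langle\Phi\rangle$ stays bounded. Averaging over a long time proves Eq. (19).

*The variational formula.* Let $W<W'<1$ and $0<F<\alpha(W')$. For small $\epsilon$, Section III gives whp a configuration $m$, stable at barrier $W'$, with drop at least $FN+3L+1$.

Take for $\tilde h$ the Gibbs-distributed process confined to its valley. The valley is narrow, so Eq. (19) applies. Every suppressed hop ends above $E(m)+W'$, so the Gibbs probability of its starting point, multiplied by $e^{-\beta\Delta_+}$, is at most $e^{-\beta W'}$. For a fixed sample, $I(FN)=O(e^{-\beta W'})$, and hence $V_t\ge FN$ for small $T$. Together with Eq. (14), this proves Eq. (7).

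*Blocking profiles.* The constant in the last estimate depends on the sample. A second choice of $\tilde h$ removes that dependence. Call a real function $m$ on the array *$W$-blocking* if neighbors differ by at most $1$ and, for all neighbors with $m_x>m_y$,

$$B(a,b)\equiv(a-m_x)_++(m_y-b)_++(b-a)_+\ge W\tag{20}$$

for every level $a$ of $x$ and $b$ of $y$.

Suppress all hops between islands with different $m$. Then $\nu_m$ is stationary. Since $G_x(a)-G_x(a-1)=a-m_x$, a suppressed hop from level $a$ to level $b$ has exponent

$$X=G_x(a)+G_y(b-1)+(b-a)_+\ge B(a,b)\ge W.$$

The reverse hop has exponent $X+m_x-m_y\ge W$. Using $e^{-\beta X}\le e^{-(\beta-1)W}e^{-X}$ and summing the Gaussians, each junction contributes at most $Ce^{-\beta W}$ to the sum in Eq. (19). So if a $W$-blocking profile has drop at least $F'N$, then for $0<F<F'$ and large $N$,

$$I(FN)\le Ce^{-\beta W}N^{d-1}\qquad\text{for all }T\le1.\tag{21}$$

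If such profiles exist whp, then $\alpha_-\ge F'$ at every smaller barrier.

## V. Optimal paths with independent costs

Steps on adjacent junctions are correlated, because they share an offset. These correlations disappear when the offsets are examined in the right order.

*Upper bound.* Fix $x\in\Lambda$ and label it $m_x=q_x$. Repeatedly choose the island $y$ with the largest label among those that have an unlabeled neighbor $u$. Let $a_u$ be the highest level of $u$ not above $m_y+W$, and put

$$U_u=m_y+W-a_u,\qquad m_u=\min(m_y,a_u)=m_y-(U_u-W)_+.\tag{22}$$

The offset $q_u$ has not been examined before. Hence $U_u$ is uniform and independent of the past. The procedure therefore has the law of Dijkstra's algorithm run on independent costs $(U_u-W)_+$, and $m_x-m_u$ is the least cost from $x$ to $u$ within $\Lambda$.

Let $h$ be stable, shifted so that $h_x=q_x$. We show by induction that each labeled $y$ has the following property.

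> (P) Some path ending at $y$ starts at an island with $h\ge m_y$, and each of its other islands has a level in $[m_y,m_y+W]$.

It holds at $x$. Given (P) at $y$, every neighbor $u$ has $h_u+1\ge m_y$. Otherwise, take the last island on the path with $h\ge m_y$ and carry its top electron along the path to $u$. Each island in between has an empty level no higher than $m_y+W$, and the electron ends below $m_y$. This would be a descent.

Now let $u$ be labeled from $y$. If $a_u\ge m_y$, append $u$ to the path. If $a_u<m_y$, then $h_u>a_u-1$, so $h_u\ge a_u=m_u$ and the path can consist of $u$ alone. This proves (P), and also $h_u\ge m_u-1$.

Thus $D_\Lambda(x,u)\le m_x-m_u+1$, and $\alpha(W)\le\mu(W)$. The function $\mu$ is nonincreasing and is an infimum, over $K$ and finite boxes, of continuous mean costs. It is therefore left-continuous, and Eq. (18) gives $\alpha_+(W)\le\mu(W)$.

At $W=0$ every label is a level, and $m_u>m_y-1$ for all neighbors. The labels themselves then form a stable configuration, so

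$$\alpha_0=\mu(0).\tag{23}$$

The MW constant is thus exactly the first-passage constant for independent uniform site costs. For chains this was known [2].

Finally, $(U-W)_+$ has the law of $(1-W)U'\xi$, where $U'$ is uniform and $\xi$ is an independent variable equal to $1$ with probability $1-W$ and $0$ otherwise. Evaluating these costs on the optimal path for $U'$ gives $\mu(W)\le(1-W)^2\alpha_0$.

*Lower bound.* Let $w>W$. We construct a $W$-blocking profile, together with independent uniform variables $U_x$, such that

$$\text{drop}\ \ge\ \min_\gamma\sum_{x\in\gamma}(U_x-w-w\chi_x)_+-1.\tag{24}$$

Here $\chi_x=1$ if some neighbor $y$ of $x$ has $U_y\le3w$, and $\chi_x=0$ otherwise.

Suppose first that $W$ is a multiple of $\eta=1/M$, and that the offsets are uniform on the $M$ multiples of $\eta$ in $[0,1)$. We sweep a parameter $t=0,\eta,2\eta,\dots$. An island becomes *active* once a neighbor has been *reached*, and the last layer is active from the start. Let $t_x$ and $m_x$ be the values of $t$ at which $x$ becomes active and is reached. At each $t$, apply the following rules in a fixed order until nothing changes.

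1. An active, unreached island is reached if it has a level in $[t,t+W]$.
2. An island reached at $t$ is called *resonant* if it has a level in $(t-W,t+W)$. Each of its unreached neighbors is then reached if it has a level in $(t-W,t)$.

Rule 1 gives $m_x\le t_x+1$, so neighbors differ by at most $1$. To check Eq. (20), suppose that $m_x>m_y=t$ and $B(a,b)<W$. Then

$$t-W<a<m_x+W,\qquad t-W<b<a+W.$$

Since $x$ failed rule 1 at $t,\dots,m_x-\eta$, it has no level in $[t,m_x+W)$. So $a\in(t-W,t)$ and $b\in(t-W,t+W)$. But then rule 2 would have reached $x$ at $t$. The profile is therefore $W$-blocking.

To extract independent variables, we use a device like Sellke's construction for epidemics [20]. Carry out the rules by asking, for one grid point at a time, whether it equals $q_x$ modulo $1$. Never repeat a question, and stop questioning $x$ at the first positive answer. Let $n_x$ be the number of questions put to $x$.

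The numbers $n_x$ determine all the answers, and hence the offsets. The map from the offsets to $(n_x)$ is thus a bijection between finite sets of equal size. Consequently the $n_x$ are independent and uniform on $\{1,\dots,M\}$. Choose $U_x$ uniformly in $(\eta n_x-\eta,\eta n_x]$, independently for each $x$, and give the sites outside the array independent uniform costs.

The questions put to $x$ lie in $(t_x-W,m_x+W]$. If $x$ has no resonant neighbor, they lie in $[t_x,m_x+W]$. Counting grid points gives

$$U_x\le m_x-t_x+2W\ \text{ always},\qquad U_x\le m_x-t_x+W+\eta\ \text{ if no neighbor is resonant}.$$

A resonant island $y$ has $m_y-t_y<W$. Indeed, if $m_y>t_y$ it has no level in $[t_y,m_y+W)$, so its level in $(m_y-W,m_y+W)$ lies below $t_y$. Hence resonant islands have $U_y\le3W$.

For the true offsets, round them down to a fine grid and run the sweep with a barrier between $W+2\eta$ and $w-\eta$. Rounding changes $B$ by at most $2\eta$. The profile is then $W$-blocking, and

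$$m_x-t_x\ge(U_x-w-w\chi_x)_+.$$

Starting in the first layer, step repeatedly to the neighbor that activated the current island. This traces a crossing along which the differences $m_x-t_x$ add up to the initial value of $m$. Since $m\le1$ on the last layer, Eq. (24) follows.

Using $\chi_x\le1$ in Eq. (24), Eq. (21) gives $\alpha_-(W)\ge\mu(2w)$ for every $w>W$. Lower bounds of this form pass to $\alpha$ by Eq. (18). This completes Eq. (10).

*Percolation.* Equation (11) follows from the site version of Kesten's criterion [19], whose proof we recall. For $w>p_s$, the zero-cost sites have a unique infinite cluster [21]. By the Harris–FKG inequality, $\tau_w(0,v_K)=0$ with probability bounded below, so $\mu(w)=0$.

For $w<w'<p_s$, tile the lattice with large blocks. Call a block bad if a path with all $U\le w'$ leads from it beyond the adjacent blocks. Subcritical connection probabilities decay exponentially [21], so bad blocks can be made arbitrarily rare. They also have finite range of dependence. Counting connected sets of blocks shows that whp at least half the blocks met by any crossing are good. Each good block forces a cost $w'-w$ nearby, so $\mu(w)>0$.

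*The slope.* There are at most $N^{d-1}z^n$ crossings with $n\ge N$ sites. For each of them, $S\le s_0n$ has probability at most $(s_0n)^n/n!\le(3s_0)^n$.

Call a site *marked* if it or a neighbor has $U\le3w$. If $\rho n$ sites of a crossing are marked, then at least $\rho n/(z+1)$ of the sites on or next to it have $U\le3w$. This has probability at most $2^{(z+1)n}(3w)^{\rho n/(z+1)}$. For $w<1/3$, take

$$s_0=\frac1{6z},\qquad\rho=\frac{(z+1)\ln(2^{z+2}z)}{\ln(1/3w)}.$$

Both probabilities are then at most $(2z)^{-n}$. So whp every crossing satisfies

$$S(\gamma)\ge s_0|\gamma|,\qquad\#\{\text{marked sites of }\gamma\}\le\rho|\gamma|.\tag{25}$$

The first inequality gives $\ell\le\alpha_0/s_0$, while $|\gamma|\ge N$ gives $\ell\ge1$. Note that $\rho\to0$ as $w\to0$, and take $w$ small enough that $\rho<1$.

Let $\lambda<\ell$ and $\epsilon>0$. With probability not tending to zero, some crossing has $S\le(\alpha_0+\epsilon)N$ and $|\gamma|\ge\lambda N$. By Eq. (25), its cost with weights $(U-w)_+$ is at most $S-w(1-\rho)|\gamma|$. Letting $N\to\infty$ along a subsequence, and then $\epsilon\to0$ and $\lambda\to\ell$, we find

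$$\mu(w)\le\alpha_0-w(1-\rho)\ell.\tag{26}$$

Now let $\lambda>\ell$, with $\epsilon$ as in Eq. (8). The sum in Eq. (24) is at least $S-w(1+\rho)|\gamma|$. If $S\le(\alpha_0+\epsilon)N$, then whp $|\gamma|<\lambda N$, and the sum is at least $[\alpha_0-w(1+\rho)\lambda-o(1)]N$. Otherwise it is at least $(1-2w/s_0)(\alpha_0+\epsilon)N$, which exceeds $\alpha_0N$ for small $w$. Hence, for all small $w>W$,

$$\alpha_*(W)\ge\alpha_0-w(1+\rho)\lambda.\tag{27}$$

Equations (10), (26) and (27) prove Eq. (9).

## VI. One-dimensional chains

*Lower bounds.* Let $W\le1/2$. Working away from the drain, choose a level $a_x$ on each island so that successive increments lie in $(-W,1-W]$. The increments are independent and uniform, with mean $\frac12-W$.

Put $m_x=a_x-W$. If $B(a,b)<W$ at a junction, then $a<a_x$ and $b>a_y-2W\ge a_y-1$. Hence $b-a\ge a_y-a_x+1\ge W$, a contradiction. This profile is therefore $W$-blocking, and its drop per island is $\frac12-W$.

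For $W<2/3$, put $s=(\frac23-W)/3$. Work away from the drain through disjoint pairs of neighbors $(y,x)$, carrying a current value $m$. If $y$ has a level within $s$ of $m+\frac13$, and $x$ has one within $s$ of $m-\frac13$, raise the profile by $s$ between them. Otherwise keep it flat.

When $m_x=m_y=m$, we have $B=\max(a,b,m)-\min(a,b,m)$. This is at least $\frac23$ when the three numbers are equally spaced modulo $1$. Moving $a$, $b$ and $m_x$ by at most $s$ each leaves $B\ge\frac23-3s=W$. Each pair succeeds with probability $4s^2$, so the drop per island is $2s^3$. With Eqs. (18) and (21), these two profiles give the lower bounds in Eq. (12).

*Upper bound.* Run the labeling of Eq. (22) along the chain, with one change. Whenever $U_{x-1}>W$ and $U_x>2W$, put

$$m_{x+1}=a_{x+1}=m_x-(U_{x+1}-W),$$

even if this raises the label.

In this situation the induction of Section V gives $h_{x-1}\ge m_{x-1}>m_x+W$ and $h_x\ge m_x$. Suppose the level $a_{x+1}$ were empty. The hop $x\to x+1$ would cost at most $W$. Following it by $x-1\to x$ would give a total change $h_{x+1}+1-h_{x-1}<0$, which is a descent. So $h_{x+1}\ge m_{x+1}$, and (P) continues to hold.

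The $U_x$ are still independent and uniform. The new rule lowers the label by $\frac12-W$ on average. The old rule lowers it by $\frac12-W+\frac12W^2$ and is used with probability at most $3W$. With Eq. (18), this gives the upper bound in Eq. (12).

## VII. Discussion

In the EANJ model, the largest barrier that temperature removes is $2.4k_BT$. Here that role is played by $W$, and Eq. (1) reads $\alpha=\alpha_0(1-2W/p_c)$. The comparison has four parts.

- First, the initial decrease is indeed linear. In ordinary units Eq. (9) is
$$V_t(T)\simeq V_t(0)-\ell N\,\frac{k_BT}{e}\ln\frac{j_0}{j}.$$
The number $2.4$ is replaced by $\ln(j_0/j)$, and $2\alpha_0/p_c$ by the path length $\ell$. Lowering the detection current by a decade should lower the threshold by about $\ell N(k_BT/e)\ln10$.

- Second, the threshold survives longer than Eq. (1) allows:

| Lattice | Zero of Eq. (1) | Threshold proved positive for |
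|---|---|---|
| chain | $W=0.5$ | $W<2/3$ |
| square | $W=0.25$ | $W<0.278$, using $p_s>0.556$ [22] |
| triangular | $W=0.174$ | $W<1/4$, using $p_s=1/2$ [21] |

- Third, the whole curve need not be a straight line, whatever scale is chosen for $W$. In a chain, the initial tangent reaches zero at $W=1/2$, where the threshold is still positive. On the triangular lattice, the tangent reaches zero at $\alpha_0/\ell\le\alpha_0$. If one accepts the simulated value $\alpha_0\approx0.226$ of Ref. [8], this is below $1/4$, and the same conclusion follows.

- Fourth, the linear law is unusually accurate in a chain, where Eq. (12) shows that the quadratic term vanishes. The single-electron bound $\mu(W)=(1-W)^2/2$ does have such a term. It is canceled by two-electron sequences, in which the second electron fills the place of the first and prevents its return. A related lowering of barriers by filling is known in disordered exclusion processes [23].

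The results have definite limits. We have not treated capacitive coupling between islands, which EANJ include approximately, because our proofs rely on ordering. We neglect cotunneling, which can dominate small currents in real arrays [11]. The results are asymptotic in $\ln(j_0/j)$, and they concern a threshold at fixed current rather than the shift used to collapse measured curves at high bias [7]. For $d\ge2$, neither $\alpha_0$ nor $\ell$ is known in closed form, and Eq. (11) locates the vanishing point only within a factor of two.

## VIII. Conclusions

For arrays with on-site charging, the activated conduction threshold is the largest drop held by a configuration that is stable against barriers up to $k_BT\ln(j_0/j)$. This many-electron quantity lies between two first-passage constants with independent costs. Its leading thermal correction is exact: each island of the longest asymptotically optimal zero-temperature path lowers the threshold by $(k_BT/e)\ln(j_0/j)$. The threshold persists beyond the bond percolation estimate, and its vanishing point is bracketed by site percolation.
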